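# Regular solutions of the KP equation generated by gauge transformations from arbitrary bounded seeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gauge transformations of the KP II equation whose seed is any real solution with bounded derivatives. The seed need not be constant, periodic, decaying or algebro-geometric. We prove that a transformation of any order which is regular with bounded coefficients at one time extends uniquely to all times, stays regular, and produces another bounded solution. When the generating functions are linear combinations of positive eigenfunctions with separated growth rates, we show that regularity at a single time is equivalent to total nonnegativity of the coefficient matrix. This extends the constant-seed theorem of He and Li and the regularity theorem of Kodama and Williams. An example shows that regularity need not persist for the (2+1)-dimensional Sawada–Kotera (SK) equation.

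## 1 Introduction

The KP hierarchy consists of the flows $\partial L/\partial t_k=[B_k,L]$ of an operator $L=\partial+u_2\partial^{-1}+u_3\partial^{-2}+\cdots$, where $B_k=(L^k)_+$. Put $x=t_1$, $y=t_2$, $t=t_3$, $u=u_2$ and $w=2u_3+u_x$. Then

$$B_2=\partial^2+2u,\qquad B_3=\partial^3+3u\partial+\tfrac32(u_x+w). \tag{1.1}$$

The operators $\partial_y-B_2$ and $\partial_t-B_3$ commute exactly when

$$w_x=u_y,\qquad 4u_t=u_{xxx}+12uu_x+3w_y. \tag{1.2}$$

Eliminating $w$ gives the KP II equation $(4u_t-12uu_x-u_{xxx})_x=3u_{yy}$. An *eigenfunction* is a real solution of

$$\phi_y=B_2\phi,\qquad \phi_t=B_3\phi. \tag{1.3}$$

An eigenfunction generates the gauge transformation $T_D=\phi\,\partial\,\phi^{-1}$, and $n$ such steps replace the seed $u$ by $u+(\log |W|)_{xx}$, where $W$ is the Wronskian of the generating functions [2, 3]. The difficulty is to decide when $W$ has no zeros.

He and Li [1] treated the seed $u=1$. They proved that $W>0$ when the generating functions are positive sums of exponentials whose exponents lie in successive disjoint intervals. They proposed non-constant seeds as the next problem.

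For the zero seed, Kodama and Williams [4] proved that a soliton is regular at all times if and only if its coefficient matrix is totally nonnegative. Their proof of necessity analyses the solution as $t\to-\infty$. Boiti, Pempinelli and Pogrebkov [6] factored these solitons into regular Darboux steps.

Several special backgrounds have also been studied. Solitons on decaying backgrounds were constructed in [7, 8], and Pompili [9] developed the time-dependent one-step transformation for small decaying solutions. Regular finite-gap solutions were classified in [10], and solitons on such backgrounds appear in [11, 12]. In particular, total nonnegativity is sufficient on the Lamé background [12]. Quastel and Rodriguez [13] represent positive τ-functions for data that decay in one direction. These results use explicit formulas or decay, and we know of no regularity theorem for general bounded seeds.

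We call a real solution $(u,w)$ of (1.2) on $\mathbb R^3$ a **bounded seed** if $u$, $w$ and all their $(x,y)$-derivatives are continuous, and are bounded on every slab $\mathbb R^2\times[-t_*,t_*]$. We prove two theorems for every bounded seed.

- Theorem 1 shows that the regularity of a gauge transformation with bounded coefficients is decided at one time. It assumes no positivity of the generating functions and allows singular intermediate steps.
- Theorem 2 gives the necessary and sufficient condition of total nonnegativity, again at one time.

The main tool is an analogue of Hurwitz's theorem: a nondegenerate limit of zero-free Wronskians of solutions of the heat equation is zero-free.

The paper is arranged as follows. Section 2 constructs the generating functions. Sections 3 and 4 prove the two theorems. Section 5 concerns the SK equation, and Section 6 contains conclusions.

## 2 Generating functions from a bounded seed

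We start from the classical formula for successive transformations.

**Lemma 1** ([2, 3]). *Let $\phi_1,\dots,\phi_n$ be eigenfunctions with Wronskian $W$ in $x$. Where $W\ne0$, put $F=\log|W|$ and let*

$$T=\partial^n+a_1\partial^{n-1}+\dots+a_n$$

*be the monic operator that annihilates them. Then $a_1=-F_x$, the pair*

$$u^{(n)}=u+F_{xx},\qquad w^{(n)}=w+F_{xy} \tag{2.1}$$

*solves (1.2), and*

$$T_y=(\partial^2+2u^{(n)})\,T-T\,(\partial^2+2u). \tag{2.2}$$

*Relation (2.2) uses only the first equation of (1.3).*

Write $z=(x,y)$, use the maximum norm, and let $Q_r(z)$ be the closed square of radius $r$ about $z$. A *potential* is a real function on $\mathbb R^2$ that is bounded together with all its derivatives. A *heat solution* for the potential $u$ is a real solution on $\mathbb R^2$ of

$$f_y=f_{xx}+2uf. \tag{2.3}$$

We use the standard parabolic theory [14]: the strong maximum principle, the Harnack inequality, comparison and uniqueness for solutions of exponential growth, and the interior estimates

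$$|\partial_z^\alpha f(z)|\le C_\alpha\sup_{Q_1(z)}|f|. \tag{2.4}$$

Positive constants $c,C$ may change from line to line.

**Definition.** A finite-dimensional space $V$ of heat solutions is **tame** if there are $\ell\ge1$ and $C_0\ge1$ such that

$$\sup_{Q_{\ell+1}(z)}|f|\le C_0\sup_{Q_\ell(z)}|f|\qquad\text{for all } f\in V,\ z\in\mathbb R^2. \tag{2.5}$$

For such a space put $m_f(z)=\sup_{Q_\ell(z)}|f|$ and $R=\log C_0$. Iterating (2.5) gives

$$m_f(z')\le C_0e^{R|z-z'|}m_f(z). \tag{2.6}$$

In particular $f\mapsto m_f(z)$ is a norm on $V$ for each $z$.

For a constant seed, every finite-dimensional space of exponential-polynomial heat solutions is tame. Indeed, it lies in a finite-dimensional translation-invariant space, on which all norms are equivalent. Theorem 1 will show that tameness is also necessary for $T$ and its derivatives to have bounded coefficients.

The equation $\phi_t=B_3\phi$ alone is not well posed on exponentially growing functions. We therefore solve it together with the heat equation, along slanted lines in the $(y,t)$-plane. The weighted estimate is of the kind introduced by Kato [15].

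**Lemma 2.** *Let $(u,w)$ be a bounded seed and $V$ a tame space for $u(\cdot,0)$. Each $f\in V$ is the initial value of a unique eigenfunction $\phi$ that grows at most exponentially in $z$ on every slab. For each $t_*$ there are constants $\ell_*$, $C$, $C_\alpha$ such that, for all $f\in V$, $z\in\mathbb R^2$ and $|t|\le t_*$,*

$$|\partial_z^\alpha\phi(z,t)|\le C_\alpha m_f(z),\qquad m_f(z)\le C\sup_{Q_{\ell_*}(z)}|\phi(\cdot,t)|. \tag{2.7}$$

*Hence the spaces $V(t)=\{\phi(\cdot,t)\}$ have the same dimension as $V$, and they are tame with constants uniform in $|t|\le t_*$.*

*Proof.* Put $\gamma=R+1$, $K=3\gamma+1$ and $\rho(x)=\operatorname{sech}\gamma(x-x_0)$. For $\sigma=\pm1$, consider

$$g_s=(KB_2+\sigma B_3)g \tag{2.8}$$

along the ray $(y,t)=(y_0+Ks,\ t_0+\sigma s)$, $s\ge0$. The function $h=\rho g$ satisfies

$$h_s=\sigma h_{xxx}+\bigl(K+3\sigma\gamma\tanh\gamma(x-x_0)\bigr)h_{xx}+c_1h_x+c_0h.$$

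The coefficient of $h_{xx}$ is at least $1$. While $|t|\le t_*$, all coefficients and their $x$-derivatives are bounded uniformly in $x_0$ and $y_0$.

In the $H^k(\mathbb R)$ energy identity the third-order term vanishes. The second-order term contributes a dissipation $-\|\partial^{k+1}h\|_{L^2}^2$, and the remaining terms are $O(\|h\|_{H^{k+1}}\|h\|_{H^k})$. Therefore

$$\|\rho g(s)\|_{H^k}\le C_k\|\rho g(0)\|_{H^k}. \tag{2.9}$$

The same estimate holds for Fourier truncations of the equation for $h$. So (2.8) has a unique solution with $\rho g$ in every $H^k$.

*Existence.* Take $t_0=0$ and $g(0)=f(\cdot,y_0)$. Since $\gamma>R$, (2.4) and (2.6) give

$$\|\rho\,\partial_y^jf(\cdot,y_0)\|_{H^k}\le C_{j,k}\,m_f(x_0,y_0). \tag{2.10}$$

Define $\phi(x,y_0+Ks,\sigma s)=g(x,s)$, using both signs of $\sigma$. Different choices of $x_0$ give equivalent weights, and hence the same $\phi$.

The coefficients and data depend smoothly on $y_0$. Each $y_0$-derivative of $g$ solves (2.8) with a source built from lower $y_0$-derivatives. By induction, $\phi$ is smooth in $z$ and its derivatives lie in the same weighted spaces.

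By construction, on $\sigma t\ge0$ the function $\phi$ is annihilated by

$$K(\partial_y-B_2)+\sigma(\partial_t-B_3).$$

This operator commutes with $\partial_y-B_2$. So $(\partial_y-B_2)\phi$ solves (2.8) with zero initial value, and it vanishes. It follows that $\phi_t=B_3\phi$ as well.

*Uniqueness.* Any eigenfunction solves (2.8) for every $K$. If it grows at most exponentially on a slab, take $\gamma$ larger than its growth rate and apply (2.9).

*The estimates.* The first inequality in (2.7) for $x$-derivatives follows from (2.9), (2.10), (2.6) and Sobolev's inequality at $x=x_0$. The heat equation then gives the $y$-derivatives.

For the second inequality let $z=(x_0,y)$. Apply (2.9) on the ray that runs from time $t$ to time $0$. For $|y'-y|\le\ell$ this gives

$$\|\rho f(\cdot,y')\|_{H^1}\le C\|\rho\,\phi(\cdot,y'-K|t|,t)\|_{H^1}.$$

The supremum of the left side over $y'$ is at least $c\,m_f(z)$. By (2.6) and the first inequality in (2.7), the region $|x-x_0|>\Lambda$ contributes at most $Ce^{-\Lambda}m_f(z)$ to the right side. Choose $\Lambda\ge\ell+Kt_*$ so large that this term is absorbed on the left. By (2.4), what remains is at most $C\sup_{Q_{\Lambda+1}(z)}|\phi(\cdot,t)|$. Take $\ell_*=\Lambda+1$.

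Finally, (2.6) and (2.7) give (2.5) for $V(t)$ with $\ell_*$ in place of $\ell$. ∎

## 3 Successive gauge transformation from a bounded seed

The next three lemmas concern the heat equation alone. The first is a form of the bilinear KP equation in which no $t$-derivative appears. Set $a_i=0$ for $i>n$.

**Lemma 3.** *Let $f_1,\dots,f_n$ solve (2.3). Wherever their Wronskian is nonzero,*

$$F_{xx}^2+2uF_{xx}+\tfrac12F_{yy}=nu_y+G_x, \tag{3.1}$$

*where*

$$G=\tfrac12F_{xy}+F_xF_y-\tfrac13F_x^3-a_{2,x}-2a_3-2(n-1)uF_x+n(n-1)u_x.$$

*Proof.* The matrix $\Phi=(\partial^if_j)_{0\le i<n}$ satisfies $\Phi_y=P\Phi$, where row $i$ of $P$ is obtained by reducing $\partial^i(\partial^2+2u)$ modulo $T$. Every diagonal entry of $P$ contains $2u$. The only other diagonal terms are $-a_2$ in row $n-2$ and $a_1^2-a_{1,x}-a_2$ in row $n-1$. Since $F_y=\operatorname{tr}P$,

$$2a_2=F_{xx}+F_x^2-F_y+2nu. \tag{3.2}$$

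The coefficient of $\partial^{n-2}$ in (2.2) gives

$$a_{2,y}=a_{2,xx}+2a_{3,x}+2F_{xx}a_2+2(n-1)F_xu_x-n(n-1)u_{xx}.$$

For $n=1$ this holds trivially. Substitute (3.2) into the terms $a_{2,y}$ and $2F_{xx}a_2$, and use $F_{xx}F_y=(F_xF_y)_x-F_xF_{xy}$. The terms $F_xF_{xy}$ cancel, leaving (3.1). ∎

The sign of the term $F_{xx}^2$ yields the Hurwitz property.

**Lemma 4.** *On a square about the origin, let $u_k\to u$ and $f_{j,k}\to f_j$ in $C^\infty$, for $j=1,\dots,n$. Suppose that the $f_{j,k}$ solve (2.3) with potential $u_k$ and that their Wronskian $W_k$ has no zeros. Suppose also that no nontrivial linear combination of the $f_j(\cdot,0)$ vanishes to infinite order at $x=0$. Then $W(f_1,\dots,f_n)(0)\ne0$.*

*Proof.* Suppose $W(0)=0$. We show that $F_{xx}$ is not square integrable near the origin, although the $F_{k,xx}$ are bounded in $L^2$ there.

*Step 1: the limit.* We rescale at the zero, as in the study of nodal sets [16]. After a constant change of basis,

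$$f_j(x,0)=x^{\nu_j}+O(x^{\nu_j+1}),\qquad \nu_1<\dots<\nu_n.$$

By (2.3), $\partial_x^a\partial_y^bf_j(0)=0$ whenever $a+2b<\nu_j$. Taylor's formula shows that $r^{-\nu_j}f_j(rx,r^2y)$ converges in $C^\infty_{\rm loc}$, as $r\to0$, to a polynomial that equals $x^{\nu_j}$ on $y=0$. Hence $r^{-d}W(rx,r^2y)$ converges in $C^\infty_{\rm loc}$ to a polynomial $\Pi$, where

$$d=\sum_j\nu_j-\frac{n(n-1)}2,\qquad \Pi(x,0)=x^d\prod_{i<j}(\nu_j-\nu_i).$$

Since $W(0)=0$, we have $d\ge1$.

At $(1,0)$ we have $(\log|\Pi|)_{xx}=-d$. So there is a closed rectangle $\mathcal B$ about $(1,0)$ such that, for all small $r$, we have $W\ne0$ and $|F_{xx}|\ge 1/(2r^2)$ on

$$\mathcal B_r=\{(rx,r^2y):(x,y)\in\mathcal B\}.$$

The area of $\mathcal B_r$ is $r^3|\mathcal B|$. Thus

$$\iint_{\mathcal B_r}F_{xx}^2\ge\frac{|\mathcal B|}{4r}. \tag{3.3}$$

*Step 2: the approximations.* By Step 1, $W(\pm a,0)\ne0$ for some small $a>0$. Choose $b>0$ so that $W\ne0$ on the two segments $\{\pm a\}\times[-b,b]$. On these segments $F_k$, $F_{k,x}$ and $G_k$ are bounded uniformly for large $k$. Put

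$$E_k(y)=\int_{-a}^aF_{k,xx}^2\,dx,\qquad S_k(y)=\int_{-a}^aF_k\,dx.$$

Integrating (3.1) in $x$, and applying Taylor's formula to $F_k$ from $x=-a$, we obtain

$$E_k+\tfrac12S_k''\le C(1+\sqrt{E_k}),\qquad |S_k|\le C(1+\sqrt{E_k}).$$

Take $\eta\in C_c^\infty(-b,b)$ with $0\le\eta\le1$ and $\eta=1$ near $0$. Multiply the first inequality by $\eta^4$ and integrate by parts. Since $|(\eta^4)''|\le C\eta^2$,

$$\int E_k\eta^4\,dy\le C\int(1+\sqrt{E_k})\,\eta^2\,dy\le C+C\Bigl(\int E_k\eta^4\,dy\Bigr)^{1/2}.$$

So $\int E_k\eta^4\,dy\le C$, independently of $k$.

For small $r$, the set $\mathcal B_r$ lies in the region where $|x|<a$ and $\eta=1$. On it $F_{k,xx}\to F_{xx}$ uniformly. The left side of (3.3) is therefore at most $C$ for all small $r$, a contradiction. ∎

**Remark 1.** For $n=1$, Lemma 4 follows from the strong maximum principle. That principle fails for Wronskians: $x^2+2y$ and $x^3+6xy$ solve $f_y=f_{xx}$, and their Wronskian $x^4+12y^2$ is nonnegative with an isolated zero. Lemma 4 shows that this pair is not a limit of pairs with zero-free Wronskians.

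For an $n$-dimensional space $V$, write $Jf=(f,f_x,\dots,\partial^{n-1}f)$. The Wronskian of $V$ is nonzero at $z$ exactly when $f\mapsto Jf(z)$ is injective on $V$. We now make this injectivity uniform.

**Lemma 5.** *Let $V$ be an $n$-dimensional tame space whose Wronskian has no zeros on $\mathbb R^2$. Then*

$$|Jf(z)|\ge c\,m_f(z)\qquad\text{for all } f\in V,\ z\in\mathbb R^2. \tag{3.4}$$

*The constant $c>0$ depends only on $n$, $\ell$, $C_0$ and the bounds for the potential and its derivatives.*

*Proof.* Suppose not. After translations, there are potentials $u_k$ and spaces $V_k$ with common bounds, and functions $g_k\in V_k$, such that $m_{g_k}(0)=1$ and $Jg_k(0)\to0$.

By Auerbach's lemma, $V_k$ has a basis $f_{1,k},\dots,f_{n,k}$ such that every $f=\sum_jc_jf_{j,k}$ satisfies

$$\max_j|c_j|\le m_f(0)\le\sum_j|c_j|.$$

By (2.4) and (2.6), along a subsequence $u_k$, $f_{j,k}$ and $g_k$ converge in $C^\infty_{\rm loc}$. The displayed inequalities and (2.5) pass to the limit. So the limits $f_j$ span an $n$-dimensional tame space $V_\infty$. It contains a nonzero $g$ with $Jg(0)=0$, and hence its Wronskian vanishes at $0$.

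We check the last hypothesis of Lemma 4. We use the strong unique continuation theorem [17]: if $f$ solves a parabolic equation with Lipschitz leading coefficients and bounded lower-order coefficients near $(x_0,y_0)$, and $f(\cdot,y_0)$ vanishes to infinite order at $x_0$, then $f(\cdot,y_0)=0$ near $x_0$.

Suppose $f\in V_\infty$ and $f(\cdot,0)$ vanishes to infinite order at $0$. The set of points where it vanishes to infinite order is then nonempty, open and closed, so $f(\cdot,0)\equiv0$. Forward uniqueness gives $f=0$ for $y\ge0$, and (2.6) gives $f\equiv0$. Lemma 4 therefore applies, and it contradicts the vanishing of the Wronskian at $0$. ∎

**Theorem 1.** *Let $(u,w)$ be any bounded seed, let $n\ge1$, and let $V$ be an $n$-dimensional space of heat solutions for $u(\cdot,0)$. The following are equivalent.*

*(a) $V$ is tame, and its Wronskian has no zeros on $\mathbb R^2$.*

*(b) The Wronskian of $V$ has no zeros on $\mathbb R^2$, and the functions $a_i$, $a_{i,x}$ are bounded on $\mathbb R^2$.*

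*(c) $V$ is the set of initial values of an $n$-dimensional space of eigenfunctions whose Wronskian has no zeros on $\mathbb R^3$, and whose coefficients $a_i$ are bounded on every slab together with all their $(x,y)$-derivatives.*

*In this case the extension in (c) is unique, and the transformed solution (2.1) is again a bounded seed.*

*Proof.* Clearly (c) implies (b).

Assume (b). Reducing modulo $T$, we see that $Jf$ satisfies linear systems in $x$ and in $y$. Their matrices are polynomials in $a_i$, $a_{i,x}$ and derivatives of $u$, so they are bounded. Hence

$$|Jf(z')|\le e^{C|z-z'|}\,|Jf(z)|.$$

Together with (2.4), this gives (2.5) with $\ell=1$. So (a) holds.

Assume (a). Extend $V$ by Lemma 2 and fix $t_*$. Suppose that the Wronskian of $V(s)$ has no zeros for some $|s|\le t_*$. Lemma 5 and (2.7) give

$$|J\phi(z,s)|\ge c\,m_f(z)\qquad\text{for all } f\in V,\ z\in\mathbb R^2, \tag{3.5}$$

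where $c$ does not depend on $s$. Since $\phi_t=B_3\phi$, (2.7) also gives $|\partial_tJ\phi(z,t)|\le C\,m_f(z)$ on the slab.

Thus $J\phi(z,t)\ne0$ for $f\ne0$, whenever $|t-s|<c/C$ and $|t|\le t_*$. The Wronskian of $V(t)$ has no zeros for these $t$. The step $c/C$ does not depend on $s$, so finitely many steps from $s=0$ cover $[-t_*,t_*]$. Hence $W$ has no zeros on $\mathbb R^3$, and (3.5) holds throughout the slab.

Fix $(z,t)$ in the slab, and choose the basis of $V$ for which the vectors $J\phi_j(z,t)$ are the unit vectors. Then $W(z,t)=1$, and $m_{f_j}(z)\le1/c$ by (3.5). By (2.7), every $(x,y)$-derivative of $\phi_j$ at $(z,t)$ is bounded by a constant independent of the point.

The $a_i$, their derivatives, and the derivatives of $F$ of positive order do not depend on the basis. They are polynomials in $1/W$ and the derivatives of the $\phi_j$, so they are bounded on the slab. This proves (c). With Lemma 1, it also shows that (2.1) is a bounded seed.

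Finally, the linear systems for $J\phi$ show that any extension as in (c) grows at most exponentially on slabs. It is therefore the extension given by Lemma 2. ∎

**Remark 2.** The substitution $(u,w)(x,y,t)\mapsto(u,-w)(x,-y,t)$ preserves bounded seeds and exchanges eigenfunctions with conjugate eigenfunctions. So Theorem 1, and Theorem 2 below, also hold for the integral transformations $T_I=\psi^{-1}\partial^{-1}\psi$. Since the result is again a bounded seed, blocks of the two types can be composed.

## 4 Gauge transformation with totally nonnegative coefficients

We now replace the exponentials of the constant seed by positive heat solutions.

**Definition.** Positive heat solutions $f_1,\dots,f_M$ form an **ordered family** if there are $C,\delta>0$ such that

$$f_j(z')\le Cf_j(z)\quad\text{for }|z-z'|\le1, \tag{4.1}$$

$$\frac{f_{j+1}}{f_j}(x',y)\ge C^{-1}e^{\delta(x'-x)}\,\frac{f_{j+1}}{f_j}(x,y)\quad\text{for }x'\ge x,\ y\in\mathbb R. \tag{4.2}$$

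These conditions pass to subfamilies. They are also unaffected if each $f_j$ is multiplied by a function lying between two positive constants. By (2.4) and (4.1), all derivatives of $\log f_j$ of positive order are bounded.

The next lemma replaces the positivity of Vandermonde determinants.

**Lemma 6.** *For an ordered family and indices $i_1<\dots<i_k$,*

$$c\le\frac{W(f_{i_1},\dots,f_{i_k})}{f_{i_1}\cdots f_{i_k}}\le C\qquad\text{on }\mathbb R^2. \tag{4.3}$$

*Proof.* First take $j>1$ and put $r=f_j/f_1$ and $v=f_{1,x}/f_1$. Then

$$r_y=r_{xx}+2vr_x.$$

We claim that $r_x/r\ge c$. Along any sequence of translations, after normalizing $r(0)=1$, a subsequence of the pairs $(r,v)$ converges in $C^\infty_{\rm loc}$. The limit satisfies the same equation and the same growth inequality (4.2).

Let $\mu=\sup\{r(x,y)/r(x',y):x\le x',\ y\in\mathbb R\}$. It is finite by (4.2). Suppose $\mu>1$. Along a maximizing sequence, $x'-x$ is bounded by (4.2). Passing to a limit of translates, we obtain a function

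$$Z(x,x',y)=r(x,y)-\mu\,r(x',y)$$

that is nonpositive for $x\le x'$ and vanishes at a point with $y=0$. This point has $x<x'$, because $Z=(1-\mu)r<0$ on the diagonal. Moreover,

$$Z_y=Z_{xx}+Z_{x'x'}+2v(x,y)Z_x+2v(x',y)Z_{x'}.$$

The strong maximum principle gives $Z(x,x',0)=0$ for all $x<x'$. By continuity this contradicts $Z<0$ on the diagonal. Hence $\mu=1$, that is, $r_x\ge0$.

If $\inf r_x/r=0$, some limit of translates has $r_x\ge0$ and $r_x(0)=0$. The function $r_x$ solves a linear parabolic equation with bounded coefficients. The strong maximum principle gives $r_x(\cdot,0)\equiv0$, contrary to (4.2). This proves the claim.

Now apply the transformation $\partial-v$. For $j>1$, the functions

$$f_j^{(1)}=(\partial-v)f_j=f_j\,\partial\log(f_j/f_1)$$

are heat solutions for the potential $u+v_x$. By the claim, $f_j^{(1)}/f_j$ lies between positive constants, so they form an ordered family. The identity

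$$W(f_1,\dots,f_k)=f_1\,W(f_2^{(1)},\dots,f_k^{(1)})$$

proves (4.3) for the indices $1,\dots,k$ by induction. Applying this to subfamilies gives the general case. ∎

By (4.3), the matrix $(\partial^if_j/f_j)_{0\le i<M,\ 1\le j\le M}$ has a bounded inverse. For $f=\sum_jc_jf_j$, put $N_f=\sum_j|c_j|f_j$. Then (2.4) and (4.1) give

$$c\,N_f(z)\le\sup_{Q_1(z)}|f|\le\sup_{Q_2(z)}|f|\le C\,N_f(z). \tag{4.4}$$

So the span of an ordered family is tame, and all its subspaces have the same tameness constants.

**Theorem 2.** *Let $(u,w)$ be any bounded seed, and let $f_1,\dots,f_M$ be an ordered family for $u(\cdot,0)$. Let $\phi_1,\dots,\phi_M$ be their extensions from Lemma 2. For a real $n\times M$ matrix $A$ of rank $n$, put*

$$W_A=W\Bigl(\sum_jA_{1j}\phi_j,\dots,\sum_jA_{nj}\phi_j\Bigr).$$

*The following are equivalent.*

*(a) $W_A(\cdot,\cdot,t_0)$ has no zeros on $\mathbb R^2$ for some $t_0$.*

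*(b) $W_A$ has no zeros on $\mathbb R^3$.*

*(c) All nonzero $n\times n$ minors of $A$ have the same sign; that is, $A$ represents a point of the totally nonnegative Grassmannian.*

*In this case $u+(\log|W_A|)_{xx}$ is a regular solution of the KP II equation, bounded with all its $(x,y)$-derivatives on every slab.*

*Proof.* By Lemma 2, the generating space is tame at every time. Theorem 1, with the origin of time moved to $t_0$, shows that (a) and (b) are equivalent. It also gives the last assertion. It remains to compare (c) with the absence of zeros at $t=0$.

For $D=\operatorname{diag}(d_1,\dots,d_M)$ with all $d_j>0$, the Binet–Cauchy formula gives

$$W_{AD}(z,0)=\sum_{|I|=n}\Delta_I(A)\,W(f_I)(z)\prod_{i\in I}d_i. \tag{4.5}$$

Here $\Delta_I(A)$ is the minor with columns $I$, and $W(f_I)$ is the Wronskian of the $f_i$, $i\in I$, in increasing order. Taking $D=1$ and using Lemma 6, we see that (c) implies (a).

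Conversely, call $D$ *good* if $W_{AD}(\cdot,0)$ has no zeros, and suppose that $D=1$ is good. Let $V_D$ be the span of the functions $\sum_jA_{ij}d_jf_j$. If $D$ is good, Lemma 5 and (4.4) give

$$|Jf|\ge c\,N_f\qquad\text{for all } f\in V_D,$$

with $c$ independent of $D$.

Replacing each $d_j$ by $d_j(1+\varepsilon_j)$ sends $f=\sum c_jf_j$ to $\sum c_j(1+\varepsilon_j)f_j$. This changes $Jf$ by at most $C\max_j|\varepsilon_j|\,N_f$. So the new matrix is good whenever $\max_j|\varepsilon_j|<\min(1,c/C)$. Every positive diagonal matrix is reached from $1$ in finitely many such steps, so all of them are good.

At $z=0$, the polynomial (4.5) in $d_1,\dots,d_M$ therefore has constant sign on the positive orthant. We now isolate one term, as is done with the higher times in [5]. Take $d_i=s$ for $i\in I$ and $d_i=1$ otherwise, and let $s\to\infty$. If $\Delta_I(A)\ne0$, the term of $I$ dominates, so $\Delta_I(A)$ has this constant sign. ∎

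For the seed $(u,w)=(1,2)$ of [1], the eigenfunctions

$$e^{\kappa x+(\kappa^2+2)y+(\kappa^3+3\kappa+3)t},\qquad\kappa=\kappa_1<\dots<\kappa_M,$$

give an ordered family. Theorem 1 of [1] is the implication (c)⇒(b) for matrices whose rows are positive on successive disjoint blocks of columns and zero elsewhere. For the zero seed, the equivalence of (b) and (c) is the theorem of [4].

Ordered families need only be found at one time. This gives a large class of seeds for which no explicit formula is available.

**Corollary 1.** *Let $(u,w)$ be a bounded seed with $u(\cdot,0)=p+q$, where $p$ and $q$ are potentials. Suppose that $p$ is periodic in $x$ or periodic in $y$, with arbitrary dependence on the other variable, and that*

$$\int_{\mathbb R}\sup_x|q(x,y)|\,dy<\infty.$$

*Then ordered families of every size exist. Hence every point of every totally nonnegative Grassmannian generates a regular solution from this seed.*

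*Proof.* We first construct families for $p$.

*Periodicity in $x$.* Fix $\kappa\in\mathbb R$ and solve

$$g_y=g_{xx}+2\kappa g_x+(\kappa^2+2p)g\quad(y>-k),\qquad g(\cdot,-k)=1.$$

The solution is positive and periodic in $x$. By comparison, over a unit interval of $y$ its maximum in $x$ increases, and its minimum decreases, by at most a fixed factor. The Harnack inequality gives $\max_xg(\cdot,y-1)\le C\min_xg(\cdot,y)$ for $y\ge-k+2$. So $g(z')\le Cg(z)$ whenever $|y-y'|\le1$ and $y,y'\ge-k+2$.

Normalize $g(0)=1$ and let $k\to\infty$ along a subsequence. The resulting heat solutions $e^{\kappa x}g$ form an ordered family for any $\kappa_1<\dots<\kappa_M$.

*Periodicity in $y$.* Let $p_0=2\sup|p|$ and $\lambda>p_0$, and put $\alpha=\sqrt{\lambda-p_0}$, $\beta=\sqrt{\lambda+p_0}$. On $x<k$ consider

$$g_y=g_{xx}+(2p-\lambda)g,\qquad g(k,\cdot)=1.$$

Since $2p-\lambda\le-\alpha^2<0$, the period map is a contraction in the supremum norm. So there is a bounded positive solution that is periodic in $y$. Comparison with exponentials gives, for $x\le x'\le k$,

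$$e^{\beta(x-x')}\min_yg(x',\cdot)\le g(x,y)\le e^{\alpha(x-x')}\max_yg(x',\cdot).$$

By the Harnack inequality and periodicity, this maximum and minimum are comparable for $x'\le k-1$.

Normalize $g(0)=1$ and let $k\to\infty$ along a subsequence. The heat solutions $e^{\lambda y}g$ form an ordered family whenever $\lambda_{j+1}-\lambda_j>2p_0$, because then $\alpha_{j+1}>\beta_j$.

*The perturbation.* Let $f$ belong to one of these families, and put $\Omega=2\int\sup_x|q|\,dy$. Solve (2.3) with potential $p+q$ for $y>-k$, starting from $f(\cdot,-k)$. By comparison, the solution lies between $e^{-\Omega}f$ and $e^{\Omega}f$. A subsequential limit as $k\to\infty$ is a heat solution with the same bounds. Conditions (4.1) and (4.2) are therefore preserved. ∎

As an example take $A=(1\ \ 1)$, and put $v_j=\phi_{j,x}/\phi_j$ and $\xi=\log(\phi_2/\phi_1)$. The new solution is

$$u^{(1)}=u+\frac{\phi_1v_{1,x}+\phi_2v_{2,x}}{\phi_1+\phi_2}+\frac14(v_2-v_1)^2\operatorname{sech}^2\frac{\xi}{2}.$$

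By (2.7) and (3.5) with $n=1$, each $\phi_j(\cdot,t)$ is comparable to $f_j$, so the family is ordered at every time. Lemma 6 gives $\xi_x\ge c$. The soliton thus lies along a smooth curve $\xi=0$, which is a graph over the $y$-axis. For a constant seed, this curve is the straight peak line of [1].

## 5 Gauge transformation for the (2+1)-dimensional SK equation

The analogue of Theorem 1 is false for the SK equation, even on the constant seed of [1]. That seed has the eigenfunctions $e^{\xi(p)}$, where

$$\xi(p)=px+(p^3+3p)y+(p^5+5p^3+15p)t.$$

Any linear combination $\phi$ of them gives the solution $1+2(\log|\phi|)_{xx}$ [1, Section 4]. Take

$$\phi=5e^{\xi(1)}+4e^{\xi(-2)}+e^{\xi(3)}-1.$$

We have $5\xi(1)+4\xi(-2)+\xi(3)=120t$, and for each $t$ the three phases coincide at one point of the plane. The arithmetic–geometric mean inequality gives

$$\min_{x,y}\phi=10e^{12t}-1.$$

At $t=0$, the function $\phi$ is positive and all derivatives of $\log\phi$ of positive order are bounded. Nevertheless, the solution is singular at $t=-\frac1{12}\log10$. A different failure of the KP picture for this equation, concerning the signs of Pfaffians, is shown in [18].

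## 6 Conclusions and Discussions

Theorem 1 reduces the regularity of a gauge transformation of the KP II equation to a question about the heat operator at one time. It holds for every bounded seed and every order, and it shows that bounded seeds are closed under such transformations. Theorem 2 answers that question for combinations of an ordered family: total nonnegativity is necessary and sufficient. Corollary 1 supplies such families for initial potentials that are periodic in just one variable, up to a perturbation of any size that is integrable in $y$.

Some questions remain open here. We have not shown that every bounded seed has an ordered family, and we do not claim this. We have not treated mixed products of $T_D$ and $T_I$ whose intermediate blocks are singular. We also prove nothing new for the (2+1)-dimensional Kaup–Kupershmidt equation, whose Lax pair has no second-order flow to which Lemmas 2 and 4 could be applied.
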